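\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\renewcommand{\Re}{\operatorname{Re}}
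\DeclareMathOperator{\arccot}{arccot}

\title{The sharp singularity of the continuous-time Derrida--Retaux model with a general initial law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Mallein and Pain solved the continuous-time Derrida--Retaux model started from $p\delta_0+(1-p)\vartheta$ when $\vartheta$ is an exponential law. When the critical point $p_c$ lies in $(0,1)$, they found that the free energy is equivalent to $C\exp(-K/\sqrt{p_c-p})$. We determine all the laws $\vartheta$ with $p_c\in(0,1)$ for which such an equivalent holds: they are those with $\int x^4\e^x\vartheta(\dd x)<\infty$. The weaker, logarithmic form conjectured by Derrida and Retaux holds if and only if $\int x^3\e^x\vartheta(\dd x)<\infty$. Between these two conditions we identify the diverging second-order term. The proof rests on an exact change of variables, which turns the general model into the solvable one driven by a forcing term.
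\end{abstract}

\section{Introduction}

The recursion $X_{n+1}\overset{(d)}{=}(X_n+\widetilde X_n-1)_+$, where $\widetilde X_n$ is an independent copy of $X_n$, was proposed by Derrida and Retaux \cite{DR} as a toy model of depinning at strong disorder. It had appeared earlier in the work of Collet, Eckmann, Glaser and Martin \cite{CEGM}. The Derrida--Retaux (DR) conjecture says that, at distance $\eps$ from the critical point, the free energy is $\exp(-(K+o(1))\eps^{-1/2})$.

For integer-valued initial laws, Chen et al.\ \cite{CDDHLS} obtained the exponent $1/2$ under a third moment condition, and A\"id\'ekon, Chen, Hu and Shi \cite{ACHS} showed that the critical survival probability has order $n^{-2}$ under an exponential moment condition. Lyu \cite{Lyu} reports a recent proof of the conjecture itself for that model under moment assumptions (reference [12] there, which we have not consulted). On geometric Galton--Watson trees some two-parameter families of laws are preserved \cite{LZ,AHM}. For these families the conjecture was proved by Alsmeyer, Hu and Mallein \cite{AHM}, and again by Lyu \cite{Lyu}.

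The conjecture only describes the leading order of the logarithm of the free energy. Hu, Mallein and Pain \cite{HMP} obtained an equivalent of the free energy itself, for a continuous-time model started from an exactly solvable two-parameter family. In this article we study their model with an arbitrary initial law, and find the exact range of validity of their equivalent.

\paragraph*{Notation}
The letters $C,c$ denote positive constants whose values may vary, and $f\asymp g$ means $cg\le f\le Cg$. For a complex measure $\nu$, we write $|\nu|$ for its variation, $\|\nu\|$ for the mass of $|\nu|$, $\br{\nu}{w}=\int w\,\dd\nu$ and $\hat\nu(\zeta)=\br{\nu}{\e^{-\zeta x}}$. We set $z=1-\zeta$. In formulas a measure is identified with its Laplace transform, and with its density if it has one. Thus \emph{products of measures are convolutions}, $1$ stands for $\delta_0$, and $\e^{-\zeta t}\nu$ is $\nu$ translated by $t$ to the right. Integrals of measures are taken setwise, and differential equations are meant in integrated form.

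\subsection{The continuous-time model}

The continuous-time DR model with initial law $\mu_0$ on $\R_+$ is the unique weak solution of
\begin{equation}\label{pde}
\partial_t\mu_t=\partial_x(\ind{x>0}\mu_t)+\mu_t*\mu_t-\mu_t .
\end{equation}
By \cite[Theorem 1.8]{HMP}, $\mu_t$ has two other descriptions. It is the law of $X_t$, where the process $X$ decreases at unit speed while positive, and at rate one is increased by an independent copy of itself. It is also the law of the amount that reaches the root of a Yule tree of height $t$, when the leaves carry independent amounts of law $\mu_0$, which add up at branch points and lose one unit per unit length while positive. We write
\[
q(t)=\P(X_t>0),\qquad Q(t)=\int_0^tq(s)\,\dd s,\qquad m(t)=\E[X_t].
\]
If $m(0)<\infty$, then $m'=m-q$, so $\e^{-t}m(t)$ decreases to a limit $F_\infty(\mu_0)$, the \emph{free energy} \cite[Lemma 6.1]{HMP}. Otherwise the free energy is infinite. By \cite[Proposition 6.6]{HMP},
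\begin{equation}\label{hmpbound}
F_\infty(\mu_0)=0\quad\Longrightarrow\quad\sup_{t\ge0}\E[X_t\e^{X_t}]<\infty .
\end{equation}
The tree description shows that the dynamics preserves stochastic order, and that $m>0$ unless $\mu_0=\delta_0$. It also shows that $F_\infty$ is $1$-Lipschitz for the $L^1$ Wasserstein distance, since the mean number of leaves is $\e^t$. The process description shows that $q$ is right-continuous and that $q(t+s)\le q(t)+\int_t^{t+s}q$. Hence $\e^{-t}q(t)$ is non-increasing.

Fix a probability measure $\vartheta$ on $(0,\infty)$. Let $F_\infty(p)$ be the free energy of $\mu_0=p\delta_0+(1-p)\vartheta$, and set
\[
p_c=\sup\{p\in[0,1]:F_\infty(p)>0\},\qquad \eps=p_c-p,\qquad \mm_n=\int x^n\e^x\vartheta(\dd x),
\]
with $\sup\varnothing=0$. We will see that $0<p_c<1$ if and only if $F_\infty(\vartheta)>0$ and $\mm_1<\infty$.

When $\vartheta$ is exponential with parameter $\lambda$, Theorems 1.9 and 1.10 of \cite{HMP} give the following. If $\lambda<1$, then $F_\infty(p)>0$ for all $p<1$. If $\lambda\in(1,\e)$, then $p_c=\lambda-\lambda\log\lambda$ and
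\begin{equation}\label{equiv}
F_\infty(p)\sim C\exp(-K\eps^{-1/2})\qquad\text{as }\eps\downarrow0,
\end{equation}
with $K=\pi\sqrt{2\lambda}$.

\subsection{General initial laws}

Our main result involves the function
\[
\Xi(\theta)=\tfrac{2\pi}{3}\theta^3-\pi\theta+\ind{\theta<\pi}\bigl(\sin^2\theta+(\pi-\theta)\sin\theta\cos\theta\bigr),\qquad\theta\ge0 .
\]
It is of class $\mathcal C^2$, with $\Xi(0)=\Xi'(0)=0$ and $\Xi''(\theta)=4\pi\theta-2(\pi-\theta)_+\sin2\theta\asymp\theta(\theta\wedge1)$. In particular $\Xi(\theta)\asymp\theta^3(\theta\wedge1)$.

\begin{theorem}\label{main}
Let $\vartheta$ be any law on $(0,\infty)$ such that $0<p_c<1$, and let $\eps\downarrow0$.
\begin{enumerate}
\item[(i)] If $\mm_4<\infty$, there exist $C,K>0$ such that $F_\infty(p)\sim C\exp(-K\eps^{-1/2})$.
\item[(ii)] If $\mm_3<\infty=\mm_4$, there exist $K,c_\vartheta>0$ such that, with $\omega=\pi\sqrt\eps/K$,
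\[
\log F_\infty(p)=-K\eps^{-1/2}+\frac{c_\vartheta+o(1)}{\omega^4}\int\Xi(\omega x)\,\e^x\vartheta(\dd x).
\]
The last term tends to $+\infty$ and is $o(\eps^{-1/2})$.
\item[(iii)] If $\mm_3=\infty$, then $\sqrt\eps\,\log F_\infty(p)\to-\infty$.
\end{enumerate}
Consequently, \eqref{equiv} holds for some $C,K>0$ if and only if $\mm_4<\infty$, and the DR conjecture holds if and only if $\mm_3<\infty$.
\end{theorem}

No regularity is assumed, so part (i) applies for instance to Dirac masses. If $\vartheta$ has a density equivalent to $cx^{-5}\e^{-x}$, part (ii) replaces the constant $C$ by $\eps^{-\gamma+o(1)}$ for some $\gamma>0$.

Along the way we obtain two results on the unpinned side. The first is Conjecture 6.4 of \cite{HMP}. The second extends Theorem 1.9(iii) of that paper.

\begin{theorem}\label{crit}
\begin{enumerate}
\item[(i)] For every $\mu_0$ with $F_\infty(\mu_0)=0$, we have $\int_0^\infty\P(X_t>0)\,\dd t<\infty$ and $\P(X_t>0)\to0$.
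\item[(ii)] If $p=p_c\in(0,1)$ and $\mm_3<\infty$, then $\P(X_t>0)\sim\E[X_t]\sim2/t^2$. Moreover, the law of $X_t$ given $X_t>0$ converges to the standard exponential law.
\end{enumerate}
\end{theorem}

Let us indicate the origin of some ingredients. After exponential tilting, \eqref{pde} is a perturbation of the equation $\partial_tf=\partial_xf+f*f$ studied in \cite{DR,CDDS}. The latter is also the $A$-equation of Simon \cite{Simon}, and passing through a Riccati equation to a linear second-order equation is standard in that theory. Our change of variables is similar in spirit to a Darboux transformation. Lemma \ref{apriori} is a continuous-time version of the estimates on products of generating functions in \cite{CDHLS,CDDHLS}. The energy $E$ used below is, up to an affine change, the first integral found in \cite{HMP}. For two-dimensional recursions, the link between $K$ and the derivative of such an energy appears in \cite{Lyu}; see also \cite{AHM}.

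\subsection{Organization of the paper}

Section \ref{s:prelim} collects moment estimates. Section \ref{s:transform} introduces a signed measure $\sigma_t$ that vanishes exactly on the solvable family, and derives its evolution. In Section \ref{s:crit} we show that $\sigma_t$ becomes small at criticality, and prove Theorem \ref{crit}(ii). Section \ref{s:free} follows the nearly critical trajectories and proves parts (i) and (ii) of Theorem \ref{main}. The statements that need no third moment are proved in Section \ref{s:general}.

\section{Moment estimates}\label{s:prelim}

\subsection{Tilted laws}

Define $\cI\nu(x)=\int_{y>x}\e^{x-y}\nu(\dd y)$ for $x\geq0$, so that $\cI\nu=(\nu-\hat\nu(1))/z$. We set
\[
f_t(\dd x)=\ind{x>0}\e^x\mu_t(\dd x),\quad h_t=f_t-q(t),\quad k_t=\cI f_t=\frac{h_t}{z},\quad \psi_t=\exp\Bigl(-\int_0^th_s\,\dd s\Bigr),
\]
and $M_n(t)=\br{f_t}{x^n}$. Thus $\hat h_t(\zeta)=\E[\e^{zX_t}]-1$ and $k_t(x)=\e^x\P(X_t>x)$. Testing \eqref{pde} against $\e^{zx}$ gives
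\begin{equation}\label{riccati}
\partial_th=h^2+\zeta h-zq,\qquad\partial_tk=(h+\zeta)k-q .
\end{equation}
This holds for $\Re\zeta\ge1$, and by analytic continuation for $\Re\zeta\ge0$ as long as $M_0$ is bounded. Let $\sL_t$ denote translation by $t$ to the left, followed by restriction to $(0,\infty)$. On $(0,\infty)$, equation \eqref{pde} reads
\begin{equation}\label{mild}
f_t=\sL_tf_0+\int_0^t\sL_{t-s}\bigl(f_s^2-2q(s)f_s\bigr)\,\dd s,\qquad q(s)=\br{f_s}{\e^{-x}} .
\end{equation}

A \emph{weight} is a non-decreasing function $w\ge0$ such that $w(2x)\le16w(x)$. It satisfies $w(x+y)\le16(w(x)+w(y))$. Given a family of weights, let $\cB$ be the space of measures on $\R_+$ normed by $\|\nu\|_\cB=\|\nu\|+\sup_w\br{|\nu|}{w}$. The maps $\sL_t$ and $\cI$ are contractions of $\cB$, and
\[
\|\nu\nu'\|_\cB\le C\bigl(\|\nu\|_\cB\|\nu'\|+\|\nu\|\,\|\nu'\|_\cB\bigr).
\]
Picard iteration and Gronwall's lemma, applied to \eqref{mild}, therefore give the following local theory.
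\begin{itemize}
\item[(L)] If $f_0\in\cB$ and $M_0$ is bounded on $[0,t)$, then $f_s$ is bounded in $\cB$ on a slightly longer time interval. On that interval it depends analytically on $f_0\in\cB$.
\end{itemize}
The Picard solution is the DR model, because Gronwall's lemma also gives uniqueness for the bounded measures $\e^{-x}f_t(\dd x)$.

We will use the quantities
\[
a=M_0-q=\br{k}{1},\qquad\beta=M_1-\tfrac12,\qquad\eta=\beta-a=\br{k}{x}-\tfrac12,\qquad\Pi(t)=\hat\psi_t(0)=\e^{-\int_0^ta}.
\]
Note that $0\le a\le M_1$ and $M_1\le2\eta+C$. While $M_1$ is bounded, \eqref{riccati} and its derivative at $\zeta=0$ give
\begin{equation}\label{odes}
a'=a^2-q,\qquad\beta'=2a\beta-q,\qquad\eta'=2a\eta+a^2,\qquad\Pi''=q\Pi .
\end{equation}

\subsection{The critical point}

\begin{lemma}\label{pc}
If $\beta(t)<0$ for some $t$, then $F_\infty(\mu_0)=0$ and $Q(\infty)<\infty$. We have $p_c<1$ if and only if $\mm_1<\infty$. If $p=p_c\in(0,1)$, then $F_\infty(p)=0$, $M_1$ is bounded, and $0\le\beta\le a$ at all times.
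\end{lemma}

\begin{proof}
While $\beta<0$ we have $\beta'\le-q$. So $\beta$ stays in $[-\frac12,0)$, $q$ is integrable and $m\le\frac12$. This proves the first claim. If $\mm_1<\infty$, it applies at $t=0$ for $p$ close to $1$. The converse follows from \eqref{hmpbound}.

Let $p=p_c\in(0,1)$. By continuity $F_\infty(p_c)=0$, so $M_1$ is bounded. If $\beta(t)<0$, then by (L) the same holds for some $p<p_c$, which is impossible. Thus $\beta\ge0$.

Suppose that $\int_0^\infty a<\infty$. Then $q$ and $M_0$ are integrable by \eqref{odes}. By \eqref{mild},
\[
M_1(t)\le\br{f_0}{(x-t)_+}+\int_0^t\br{f_s^2}{(x-t+s)_+}\,\dd s .
\]
The integrand is at most $2M_0(s)M_1(s)$, so $M_1(t)\to0$ by dominated convergence. This contradicts $\beta\ge0$. Hence $\Pi\to0$. The function $\eta\Pi^2$ is non-decreasing and tends to $0$, so $\eta\le0$.
\end{proof}

For real $\xi\ne0$, let $W_t(\xi)=\br{f_t}{x-\sin(\xi x)/\xi}\in(0,2M_1(t)]$. The imaginary part of \eqref{riccati} at $\zeta=i\xi$, together with \eqref{odes}, yields
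\begin{equation}\label{W}
\partial_tW=2\Re\hat h(i\xi)\,W+2\beta\bigl(a-\Re\hat h(i\xi)\bigr).
\end{equation}
Here $a-\Re\hat h(i\xi)=\br{f}{1-\cos\xi x}\in[0,|\xi|M_1]$. Suppose that $\beta\ge0$ and $M_1\le M$ on $[0,t]$. Then $W_s(\xi)|\hat\psi_s(i\xi)|^2$ is non-decreasing on $[0,t]$, and $|\hat\psi_t(i\xi)|\le\Pi(t)\e^{|\xi|Mt}$. Therefore
\begin{equation}\label{lower}
W_0(\xi)\le2M|\hat\psi_t(i\xi)|^2,\qquad W_0(1/t)\le2M\e^{2M}\Pi(t)^2 .
\end{equation}
Note also that $W_0(\xi)/\xi^2\to M_3(0)/6\in(0,\infty]$ as $\xi\to0$.

\begin{lemma}\label{apriori}
Let $p=p_c\in(0,1)$ and $\mm_3<\infty$. For $t\ge1$,
\[
\Pi(t)\asymp t^{-1},\qquad-\Pi'(t)\asymp t^{-2},\qquad\int_t^\infty q\le\frac Ct,\qquad\int_0^t(1+s)^2q(s)\,\dd s\le Ct .
\]
\end{lemma}

\begin{proof}
The lower bound on $\Pi$ follows from \eqref{lower}. By (L), $M_3$ is locally bounded, and \eqref{riccati} gives $M_3'=2aM_3+6\beta M_2$. Since $M_2^2\le M_1M_3$ and $\beta\le a$, we get $(M_3\Pi^2)'\le Ca\Pi\,(M_3\Pi^2)^{1/2}$. As $\int_0^\infty a\Pi=1$, the function $M_3\Pi^2$ is bounded.

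H\"older's inequality $M_1^3\le M_0^2M_3$ now gives $M_0\ge c\Pi$, that is, $\Pi''-\Pi'\ge c\Pi^2$. Integrating, we find that $Z(t)=\int_t^\infty\Pi^2$ is at most $C\Pi(t)$. Hence $Z'\le-cZ^2$, and $t\,\Pi(2t)^2\le Z(t)\le C/t$.

The bounds on $\Pi'$ follow by convexity. They give $a\asymp1/t$, and then $\int_t^\infty q=a(t)+\int_t^\infty a^2\le C/t$. The last bound follows by summing over dyadic intervals.
\end{proof}

Finally, we compare a model with $p<p_c$ to the critical one, whose quantities carry the superscript $0$. The measure $k-k^0$ is positive, with mass $\Delta_0=a-a^0$ and first moment $\Delta_1=\eta-\eta^0$. While $M_1$ is bounded, \eqref{odes} gives
\begin{equation}\label{Delta}
(\Delta_1\Pi^2)'=\Delta_0(2\beta^0+\Delta_0)\Pi^2\ge0,\qquad\Delta_1(0)=c\,\eps .
\end{equation}

\section{The general model as a forced solvable model}\label{s:transform}

In this section $\mu_0\ne\delta_0$ is any law with finite mean. We set $\lambda=q/m$, $v=\lambda-1$ and
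\begin{equation}\label{sigma}
\sigma=\frac{mh}{k-m}-q=(\lambda k-f)\sum_{n\ge0}(k/m)^n,\qquad\text{so that}\qquad k=\frac{m(q+\sigma)}{q+\sigma-zm}.
\end{equation}
The series converges for $\Re\zeta>1$, and defines a locally finite signed measure $\sigma_t$ on $(0,\infty)$. It vanishes if and only if $f=\lambda k$, which means that $X_t$ given $X_t>0$ is exponential with parameter $\lambda$. Up to the factor $m\e^x$, it is the derivative of the renewal density for steps of density $\P(X_t>x)/m$.

The function $q$ has locally bounded variation, so we may also define
\[
j(\dd t)=\dd q-q(1-q-\lambda)\,\dd t,\qquad J=\e^{2Q}j,\qquad\gamma=\e^{2Q}\sigma,\qquad b=(1/m-1)\e^{-2Q}.
\]
The measure $j$ lives on the time axis. We join $J$ and $\gamma_t$ into a single measure
\[
\Gamma_t=J|_{(0,t]}+\e^{-\zeta t}\gamma_t,
\]
whose two parts are carried by $(0,t]$ and $(t,\infty)$ respectively. Lastly, set
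\begin{equation}\label{D}
\varphi=k\psi,\qquad\chi=\frac{\varphi-m\psi}{z}=\cI(\varphi-m\psi),\qquad D=\frac{(1+\zeta)\chi}{m\e^Q}=\frac{2\chi-\varphi+m\psi}{m\e^Q}.
\end{equation}

\begin{proposition}\label{system}
For $0\le t'\le t$,
\begin{gather}
m'=-mv,\qquad Q'=m\lambda,\qquad\dd\lambda=-m\lambda^2\,\dd t+j(\dd t)/m,\label{forced}\\
\Gamma_t=\Gamma_{t'}+\int_{t'}^tb(s)\,\e^{-\zeta s}\gamma_s^2\,\dd s,\label{Gamma}\\
\gamma_0D_0=\int_{(0,t]}\e^{-\zeta s}D_s\,J(\dd s)+\e^{-\zeta t}\gamma_tD_t .\label{volterra}
\end{gather}
\end{proposition}

\begin{proof}
Equations \eqref{forced} follow from $m'=m-q$ and the definition of $j$. For the others, fix a real $\zeta>1$. By \eqref{riccati},
\begin{equation}\label{linear}
\partial_t\psi=-z\varphi,\qquad\partial_t\varphi=\zeta\varphi-q\psi,\qquad\partial_t\chi=\chi-(1-m)\varphi .
\end{equation}
We have $\sigma\chi=m\varphi-q\chi$ and $m\psi=\varphi-z\chi$. Using these relations to eliminate $\varphi$ and $\psi$, we obtain
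\[
\partial_t\chi=\bigl(1-\lambda+q-(1/m-1)\sigma\bigr)\chi,\qquad\dd(\sigma\chi)=(\zeta+1-q-\lambda)\sigma\chi\,\dd t-\chi\,j(\dd t).
\]
Equivalently, $\partial_tD=-b\gamma D$ and $\dd(\gamma D)=\zeta\gamma D\,\dd t-D\,J(\dd t)$. The second equation integrates to \eqref{volterra}. Together they give $\dd\gamma=(\zeta\gamma+b\gamma^2)\dd t-J(\dd t)$, which integrates to \eqref{Gamma}. We conclude by uniqueness of the Laplace transform.
\end{proof}

Equations \eqref{forced} and \eqref{Gamma} form a closed system. When $\Gamma=0$ it is the differential system of \cite{HMP}. We define the \emph{energy} $E=m-V(\lambda)$, where $V(\lambda)=\log\lambda+1/\lambda-1=v^2/2+O(v^3)$. By \eqref{forced},
\begin{equation}\label{energy}
\dd E=-\kappa(\dd t),\quad\text{where }\kappa=\frac{v}{m\lambda^2}\,j,\qquad\text{and}\qquad\dd\log(\lambda\e^Q)=\frac{j(\dd t)}{m\lambda}.
\end{equation}
If $\mu_0$ has atoms, then $\lambda$ may jump. In \eqref{energy}, and in every later use of the chain rule, a function of $\lambda$ multiplying an atom of $j$ stands for its average along the jump.

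We record one more expression for $\sigma$. With $\bar D=2\cI k-k+m=(1+\zeta)(k-m)/z$,
\begin{equation}\label{barD}
D=\frac{\psi\bar D}{m\e^Q},\qquad(q+\sigma)\bar D=m(2k-h).
\end{equation}

\section{Convergence to the solvable family at criticality}\label{s:crit}

Throughout this section $p=p_c\in(0,1)$ and $\mm_3<\infty$. We prove the following result.

\begin{proposition}\label{attract}
There exists $\alpha>0$ such that, as $t\to\infty$,
\[
q\sim m\sim\frac2{t^2},\qquad v\sim\frac2t,\qquad a\sim\frac1t,\qquad\Pi\sim\frac{2\alpha}t,\qquad\br{|\gamma_t|}{(t+x)^3}\to0 .
\]
For large $t$, the measure $D_t$ is invertible in the algebra of finite measures on $\R_+$.
\end{proposition}

\subsection{The limit of $\psi_t$}

Write $\psi_t=\e^{Q(t)}\delta_0-P_t$, where $P_t$ is a signed measure on $(0,\infty)$. Let $G_t(x)=P_t((x,\infty))$, so that $\psi_t=\Pi(t)+\zeta G_t$.

\begin{lemma}\label{kernel}
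The measure $P_t$ has a density, and for every non-decreasing $\phi\ge0$,
\begin{equation}\label{Pbound}
\br{|P_t|}{\phi}\le C\br{f_0}{(1+t\wedge x)^2\phi(x)} .
\end{equation}
Moreover $P_t$ converges in $L^1((1+x)\dd x)$ to a limit $P_\infty$.
\end{lemma}

\begin{proof}
By \eqref{linear}, $\psi$ solves $\partial_t^2\psi=\zeta\partial_t\psi+zq\psi$. Hence $\psi_t=A_t-h_0B_t$, where
\[
A_t=1+\int_0^tz\ell_{t-s}\,q(s)A_s\,\dd s,\qquad B_t=\ell_t+\int_0^tz\ell_{t-s}\,q(s)B_s\,\dd s,
\]
$\ell_t$ is Lebesgue measure on $[-t,0]$, and $z\ell_t=\ell_t+\delta_0-\delta_{-t}$. By iteration, $A_t$ and $B_t$ are measures on $[-t,0]$, and $B_t$ has a density. Thus $P_t$ is the restriction of $f_0B_t$ to $(0,\infty)$.

Fix $y>0$. The function $n(t)=|B_t|([-y,0])$ satisfies
\[
n(t)\le t\wedge y+\int_0^t\bigl((t-s)\wedge y+2\bigr)q(s)n(s)\,\dd s .
\]
Let $Y(t)=\e^{2Q(t)}\Pi(t)\int_0^t\Pi^{-2}$. Since $\Pi''=q\Pi$, we have $Y'\ge1+\int_0^tqY+2qY$. So $Y$ is a supersolution, and $n(t)\le Y(t)\le C(1+t)^2$ by Lemma \ref{apriori}. For $t>y$, the same lemma gives
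\[
n(t)\le C(1+y)^2+(y+2)\int_y^tqn,\qquad(y+2)\int_y^\infty q\le C .
\]
By Gronwall's lemma, $n(t)\le C(1+t\wedge y)^2$ in all cases. This implies \eqref{Pbound}.

For $t>t'+y$, consider the equation for $B_t$ restricted to $[-y,0]$. The term $\ell_t$ and the contribution of $s\le t'$ do not depend on $t$. The rest has total variation at most $C(1+y)^3\int_{t'}^\infty q$. So $B_t$ converges in total variation on compact sets. The convergence of $P_t$ follows by dominated convergence, since $\mm_3<\infty$.
\end{proof}

In particular $G_t$ converges pointwise to $G(x)=P_\infty((x,\infty))$, and is dominated by the integrable function $\bar G(y)=C\br{f_0}{(1+x)^2\ind{x>y}}$. Set $\psi_\infty=\zeta G$ and
\[
g=(1+\zeta)G=\e^{Q(\infty)}\delta_0+G-P_\infty,\qquad\alpha=\hat G(0).
\]
The functions $\hat\psi_t$ have no zeros, so $\hat G$ has none in $\Re\zeta>0$ by Hurwitz's theorem. By \eqref{lower}, $|\hat G(i\xi)|^2\ge cW_0(\xi)/\xi^2$. Hence $\hat G$ has no zeros on the imaginary axis either, the origin included. Also $\alpha>0$, because $\hat\psi_t>0$ on $\R_+$.

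We now use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}: if $u\in L^1(\R_+)$ and $1+\hat u$ has no zeros in $\Re\zeta\ge0$, then $\delta_0+u$ has an inverse in $\delta_0+L^1(\R_+)$. It shows that $g$ has an inverse $g^{-1}$, of total integral $1/\alpha$. Note that $Gg^{-1}=1/(1+\zeta)$ is the function $\e^{-x}$.

\subsection{The survival probability}

By \eqref{linear},
\begin{equation}\label{phi}
\e^{-\zeta t}\varphi_t=k_0-\int_0^tq(s)\e^{-\zeta s}\psi_s\,\dd s .
\end{equation}
The left-hand side gives no mass to $[0,t]$. Also $\psi_s([0,x])=\Pi(s)+G_s(x)$ and $\int_0^tq\Pi=\Pi'(t)+\br{k_0}{1}$. Hence
\[
\int_0^tq(s)G_s(t-s)\,\dd s=-\Pi'(t)-k_0((t,\infty)).
\]
The last term is $o(t^{-3})$. By \eqref{Pbound} and Lemma \ref{apriori},
\begin{equation}\label{early}
\int_0^{t/2}q(s)\,|P_s|((t/2,\infty))\,\dd s\le Ct\,f_0((t/2,\infty))=o(t^{-2}).
\end{equation}
We conclude that
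\begin{equation}\label{taub}
\int_0^{t/2}q(t-x)G_{t-x}(x)\,\dd x\sim-\Pi'(t).
\end{equation}

\begin{lemma}\label{surv}
We have $q\sim m\sim2/t^2$, $\Pi\sim2\alpha/t$ and $a\sim1/t$.
\end{lemma}

\begin{proof}
Suppose that $t^2q(t)$ is unbounded. Choose $t_n\to\infty$ with $t_n^2q(t_n)\ge\frac12\sup_{s\le t_n}s^2q(s)$. The functions $u_n(x)=q(t_n-x)/q(t_n)$ are uniformly bounded on $[0,2t_n/3]$, and $\e^xu_n(x)$ is non-decreasing. Along a subsequence they converge almost everywhere to a bounded function $u\ge\e^{-x}$. Applying \eqref{taub} at time $t_n-y$, we get $\int_0^\infty u(y+x)G(x)\,\dd x=0$ for all $y\ge0$. Integration against $g^{-1}(\dd y)$ gives $\int_0^\infty u(x)\e^{-x}\dd x=0$, a contradiction.

So $q=O(t^{-2})$ and $\Pi''=O(t^{-3})$, which implies $\Pi'(t-y)\sim\Pi'(t)$ for fixed $y$. We repeat the argument with an arbitrary sequence $t_n\to\infty$ and $u_n(x)=q(t_n-x)/|\Pi'(t_n)|$. Every subsequential limit satisfies $\int_0^\infty u(y+x)G(x)\,\dd x=1$ for all $y\in\R$. Hence $\int_0^\infty u(y+x)\e^{-x}\dd x=1/\alpha$ for all $y$, and $u=1/\alpha$ almost everywhere. By the monotonicity of $\e^xu_n(x)$, the convergence holds at $x=0$.

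We have shown that $q\sim-\Pi'/\alpha$, that is, $\Pi''\sim-\Pi\Pi'/\alpha$. Integrating twice gives $-\Pi'\sim\Pi^2/(2\alpha)$ and $\Pi\sim2\alpha/t$. The equivalents of $q$ and $a$ follow. Finally, $m(t)=\int_0^\infty\e^{-s}q(t+s)\,\dd s$ because the free energy vanishes.
\end{proof}

\subsection{Decay of the forcing}

\begin{proof}[Proof of Proposition \ref{attract}]
Write $\nu_t\Rightarrow\nu$ if $\|\nu_t-\nu\|\to0$ and $\br{|\nu_t|}{x^3}=o(t^3)$. By Lemma \ref{kernel}, $\psi_t\Rightarrow\zeta G$. By \eqref{phi},
\[
\varphi_t=\sL_tk_0+\int_0^tq(t-y)\,\sL_yP_{t-y}\,\dd y .
\]
The first term and the part $y>t/2$ of the integral have norm $o(t^{-2})$, by \eqref{early}. Since $\|\sL_yP_s\|\le\bar G(y)$, dominated convergence shows that $\varphi_t/m(t)$ tends in norm to $\int_0^\infty\sL_yP_\infty\,\dd y=G$. Moreover, \eqref{Pbound} gives
\[
\br{|\varphi_t|}{x^3}\le C+C\int_0^t\br{f_0}{x^3\ind{x>y}}\,\dd y=o(t).
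\]
Thus $\varphi_t/m(t)\Rightarrow G$. By \eqref{D}, $\chi_t/m(t)\Rightarrow\cI(zG)=G$ and $D_t\Rightarrow\e^{-Q(\infty)}g$.

Choose a compactly supported measure $\rho$ with $\|\rho\,\e^{-Q(\infty)}g-1\|\le\frac14$. The norm $\|\nu\|_s=\br{|\nu|}{(1+x/s)^3}$ is submultiplicative, and $\|\rho D_s-1\|_s\le\frac12$ for $s$ larger than some $s_0$. For such $s$, the measure $D_s$ is invertible, and $\|D_s\|_s+\|D_s^{-1}\|_s\le C$.

Multiply \eqref{volterra} by $\rho$ and restrict it to $[0,t]$. On this interval,
\[
J|_{(s_0,t]}=\rho\gamma_0D_0-\int_{(0,s_0]}\e^{-\zeta s}\rho D_s\,J(\dd s)-\int_{(s_0,t]}\e^{-\zeta s}(\rho D_s-1)\,J(\dd s).
\]
The first two terms on the right have finite third moments, by \eqref{barD} and (L). Since $\br{|\e^{-\zeta s}\nu|}{x^3}=s^3\|\nu\|_s$, we get
\[
\int_{(s_0,t]}s^3|J|(\dd s)\le C+\frac12\int_{(s_0,t]}s^3|J|(\dd s).
\]
So $J$ has a finite third moment. Letting $t\to\infty$ in \eqref{volterra} on compact sets shows that $\gamma_0D_0=\int_{(0,\infty)}\e^{-\zeta s}D_sJ(\dd s)$. Consequently
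\[
\e^{-\zeta t}\gamma_t=D_t^{-1}\int_{(t,\infty)}\e^{-\zeta s}D_s\,J(\dd s),\qquad\br{|\gamma_t|}{(t+x)^3}\le C\int_{(t,\infty)}s^3|J|(\dd s)\to0 .
\]
In particular $\|\sigma_t\|=o(t^{-3})$. At $\zeta=0$, \eqref{sigma} reads $a(mv+\hat\sigma(0))=m(q+\hat\sigma(0))$. With Lemma \ref{surv} this gives $v\sim2/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(ii)]
Only the conditional limit remains. By \eqref{sigma} and Proposition \ref{attract}, $\hat k_t/q\to1/(1-z)$ for $z<0$. Hence $\E[\e^{zX_t}\mid X_t>0]=1+z\hat k_t/q\to1/(1-z)$.
\end{proof}

\section{Asymptotic behavior of the free energy}\label{s:free}

In this section $0<p_c<1$ and $\mm_3<\infty$. A superscript indicates the value of $\eps$ when needed. We will show that $-\log F_\infty(p)$ is, up to a convergent term, the time that $\lambda$ takes to reach $1/2$. To control the dependence on $\eps$, we allow $\eps$ to be complex and use Cauchy's estimates.

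\subsection{A majorant for the forcing}

Let
\[
w_L(x)=x^3(x\wedge L),\qquad R(L)=\br{f_0^0}{w_L},
\]
and let $\cA$ be the space $\cB$ associated with the weights $w_L/R(L)$, $L\ge1$. It contains $f_0^0$ and all compactly supported measures.

If $\nu\in\cA$ is invertible among finite measures, then $\nu^{-1}\in\cA$. Indeed, take $\rho$ compactly supported such that $\nu'=1-\rho\nu$ has $\|\nu'\|<1$. Then $\nu^{-1}=\rho\sum_n(\nu')^n$, and $\|(\nu')^n\|_\cA\le Cn^5\|\nu'\|^{n-1}\|\nu'\|_\cA$.

Fix a sufficiently small absolute constant $\varrho>0$. By Proposition \ref{attract} there is $T\ge1/\varrho$ such that, for $\eps=0$ and all $t\ge T$, the measure $D_t$ is invertible and
\begin{equation}\label{start}
|tv-2|<\varrho,\qquad|t^2m-2|<\varrho,\qquad\br{|\gamma_t|}{(t+x)^3}<\varrho .
\end{equation}
From now on $\Gamma_t$, $J$ and $j$ are restricted to $(T,\infty)$.

By \eqref{barD}, $\bar D_T$ is invertible in $\cA$. By (L) and \eqref{barD}, the data $m,\lambda,Q$ and $\Gamma\in\cA$ at time $T$ therefore extend analytically to a neighborhood of a disc $|\eps|\le\eps_0$. Write $\Gamma_T^\eps=\sum_n\eps^n\Gamma_{T,n}$ and set $\sN_T=\sum_n\eps_0^n|\Gamma_{T,n}|\in\cA$. We take $\eps_0$ so small that $\br{\sN_T}{x^3}\le\varrho$, and that on the whole disc $\Re Q(T)\ge0$ and \eqref{start} holds at time $T$.

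By Picard iteration, the system \eqref{forced}--\eqref{Gamma} with these data has a unique solution, analytic in $\eps$. It can be continued as long as it stays bounded and $m$ stays away from $0$. The system remains closed when $\Gamma$ is restricted to a bounded interval, so for real $\eps$ this solution is the one given by the DR model.

Let $\sN_t$ be the increasing limit of the Picard iterates of
\[
\sN_t=\sN_T+\int_T^t2s^2\,\e^{\zeta s}\bigl(\sN_s|_{(s,\infty)}\bigr)^2\,\dd s,
\]
and let $\sN=\sN_\infty$. These measures increase with $t$, so $\int_{t'}^\infty s^2\,\sN_s((s,\infty))\,\dd s\le\frac13\br{\sN}{x^3\ind{x>t'}}$. Hence, for every weight $w$,
\begin{equation}\label{Ntail}
\br{\sN-\sN_{t'}}{w}\le22\,\br{\sN}{x^3\ind{x>t'}}\,\br{\sN}{w}.
\end{equation}
The same inequality bounds each iterate in terms of the previous one. By induction, with $t'=T$ and $\varrho\le1/100$, we obtain
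\begin{equation}\label{Nbound}
\br{\sN}{x^3}\le2\varrho,\qquad\br{\sN}{w_L}\le2\br{\sN_T}{w_L}\le CR(L).
\end{equation}
Comparing the iterates with those of \eqref{Gamma} shows that, if $|b(s)|\le2s^2$ on $[T,t]$, then
\begin{equation}\label{dom}
|\Gamma_t^\eps|\le\sN,\qquad|\Gamma_t^\eps-\Gamma_{t'}^\eps|\le\sN-\sN_{t'}\quad\text{for }T\le t'\le t .
\end{equation}
The measure $\sN$ does not depend on $\eps$.

\subsection{Nearly critical trajectories}

Let $r(t)=\eps_0T^2/t^2$. For a positive measure $\nu$ on $(T,\infty)$, set
\[
\cE_\nu(t)=|\eps|^2\int_{s\le t}s^5\,\nu(\dd s)+\int_{s>t}(s+|\eps|s^3)\,\nu(\dd s).
\]

\begin{lemma}\label{complex}
For $t\ge T$ and $|\eps|\le r(t)$, the solution exists on $[T,t]$. It satisfies \eqref{dom}, $|j|\le2\sN$, and $|tv-2|+|t^2m-2|\le C\varrho$ with $C$ absolute. The limit $c_*=\lim_{t\to\infty}\partial_\eps E(t)|_{\eps=0}$ exists, and $c_*>0$. With $\omega^2=c_*\eps/2$,
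\begin{equation}\label{Ebound}
|E(t)-2\omega^2|\le C\bigl(|\eps|^2+\cE_\sN(t)\bigr).
\end{equation}
Finally, as $t\to\infty$, uniformly in $|\eps|\le r(t)$,
\begin{equation}\label{tan}
E(t)=2\omega^2+o(t^{-2}),\qquad\frac1{v(t)}=\frac{\tan\omega t}{2\omega}+o(t).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a continuity argument.} In this step all constants are absolute. Assume that $|sv-2|\le\frac12$ and $|s^2m-2|\le\frac12$ for all $s\in[T,t]$ and $|\eps|\le r(s)$. Then $|\e^{-2Q}|\le2$ and $|b|\le2s^2$. So \eqref{dom} holds, $|j|\le2\sN$, and $|\kappa^\eps|\le Cs\,\sN$.

For a Borel set $A\subset(s/2,s]$, the function $\kappa^\eps(A)$ is analytic in $|\eps|\le r(s)$. Cauchy's estimates thus give $|\kappa^\eps-\kappa^0|\le C|\eps|r(s)^{-1}s\,\sN$. In the same way $|E^\eps(T)-E^0(T)|\le C\varrho\,T^{-2}|\eps|/\eps_0$. Since $E^0(\infty)=0$, we also have $E^0(t)=\kappa^0((t,\infty))=O(\varrho t^{-2})$. Adding these bounds and using \eqref{Nbound}, we find $|E^\eps(t)|\le C\varrho t^{-2}$ for $|\eps|\le r(t)$.

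Let $U=1/v$. Since $m=E+V(\lambda)$, \eqref{forced} gives
\begin{equation}\label{U}
\dd U=\bigl(\tfrac12+EU^2+O(1/s)\bigr)\dd s+O(s^4)\,\sN(\dd s).
\end{equation}
Hence $|U(t)-t/2|\le C\varrho t$, and so $|tv-2|+|t^2m-2|\le C\varrho$. For small $\varrho$ this improves the assumption. Over a short time interval around $t$, the variation of $sv$ and $s^2m$, jumps included, is at most $C\varrho$, uniformly in $\eps$. The assumption therefore persists for all $t$.

\emph{Step 2: the energy.} Constants may now depend on $T$ and $\eps_0$. Let $\dot\kappa=\partial_\eps\kappa^\eps|_{\eps=0}$. Cauchy's estimates give
\begin{equation}\label{cauchy}
|\kappa^0|\le Cs\,\sN,\qquad|\dot\kappa|\le Cs^3\,\sN,\qquad|\kappa^\eps-\kappa^0-\eps\dot\kappa|\le C|\eps|^2s^5\,\sN,
\end{equation}
the last one where $|\eps|\le r(s)$. So $c_*=\partial_\eps E(T)|_{\eps=0}-\dot\kappa((T,\infty))$ exists and is real, and
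\begin{equation}\label{Eexact}
E^\eps(t)-2\omega^2=O(|\eps|^2)+(\kappa^0+\eps\dot\kappa)((t,\infty))-(\kappa^\eps-\kappa^0-\eps\dot\kappa)((T,t]).
\end{equation}
This proves \eqref{Ebound}. The first part of \eqref{tan} follows, because $\sN$ has a finite third moment. By Step 1, $|\omega t|^2$ is at most an absolute multiple of $\varrho$. The function $\tan(\omega s)/(2\omega)$ solves $U'=\frac12+2\omega^2U^2$, and $\int_{s\le t}s^4\sN(\dd s)=o(t)$. The second part of \eqref{tan} now follows from \eqref{U} and Gronwall's lemma.

\emph{Step 3: positivity of $c_*$.} Take $\eps=r(t)$, so that $(\omega t)^2=c_*\eps_0T^2/2$ does not depend on $t$. As long as $M_1$ is bounded, differentiating \eqref{sigma} at $\zeta=0$ gives
\[
\eta+\frac12=\frac{m^2\,(q+\br{\sigma}{1-x})}{(mv+\br{\sigma}{1})^2}.
\]
We have $\br{|\sigma_s|}{(s+x)^3}\le2\br{\sN}{x^3\ind{x>s}}$, so the right-hand side is bounded on $[T,t]$. By (L), $M_1$ stays bounded up to time $t$. As $t\to\infty$, the formula and \eqref{tan} give
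\[
\eta(t)=E/v^2+o(1)=\tfrac12\tan^2(\omega t)+o(1),\qquad\eta^0(t)\to0 .
\]
On the other hand, \eqref{Delta} and $\Pi\le\Pi^0\le C/t$ give $\eta(t)-\eta^0(t)\ge c\,\eps t^2=c\,\eps_0T^2$. Thus $\tan^2(\omega t)>0$, which excludes $c_*\le0$.
\end{proof}

For small real $\eps>0$, we take $\omega>0$ and define
\[
K=\pi\sqrt{2/c_*},\qquad\tau=\inf\{t\ge T:\lambda(t)\le\tfrac12\},\qquad\cT(\lambda)=\int_{1/2}^\lambda\frac{\dd y}{y^2(2\omega^2+V(y))}.
\]
Thus $\pi/\omega=K\eps^{-1/2}$. In the integral, substitute $V(y)=x^2/2$, with $x$ of the sign of $y-1$. Then $\dd y/y^2=(1+c_1x+O(x^2))\,\dd x$ for some $c_1\in\R$. Integrating term by term, we get, as $\eps\downarrow0$,
\begin{equation}\label{cT}
\omega\cT(\lambda)=\pi-\arccot\frac{\lambda-1}{2\omega}+o(1),\qquad\cT(\lambda^\eps(T))=\frac\pi\omega+c_2+o(1).
\end{equation}
The first estimate is uniform in $\lambda\in[\frac13,3]$. In the second, $c_2$ is a real constant, and we used $\lambda^0(T)>1$. By \eqref{forced},
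\begin{equation}\label{dT}
\dd\cT(\lambda)=-\dd t-\frac{E-2\omega^2}{2\omega^2+V}\,\dd t+\widetilde\jmath(\dd t),\qquad\text{where }\ \widetilde\jmath=\frac{j}{m\lambda^2(2\omega^2+V)} .
\end{equation}

\begin{lemma}\label{real}
Define $t_1$ by $r(t_1)=\eps$. As $\eps\downarrow0$, we have $\omega\tau\to\pi$ and $\lambda(\tau)\to\frac12$. Uniformly on $[t_1,\tau]$,
\[
E\sim2\omega^2,\qquad\arccot\frac v{2\omega}=\omega t+o(1).
\]
The estimates \eqref{dom}, \eqref{Ebound}, \eqref{cauchy} and \eqref{Eexact} hold up to time $\tau$, and so do $(2\omega^2+V)^{-1}\le Ct^2$ and $|\widetilde\jmath|\le Cs^4\sN$. Finally, $\log F_\infty(p)+\tau$ has a finite limit.
\end{lemma}

\begin{proof}
The product $\omega t_1$ is a small positive constant. By \eqref{tan}, the conditions
\[
\tfrac12<\lambda<2,\qquad\omega^2<E<4\omega^2,\qquad1/m<t^2,\qquad\omega t<2\pi
\]
hold at time $t_1$. Let $t_2$ be the first later time at which one of them fails. Before $t_2$ we have $m<1$, $0<b\le t^2$ and $v^2\le Cm$. So \eqref{dom} holds up to $t_2$. A jump of $\lambda$ at a time $s\in[t_1,t_2]$ has size at most $2\sN(\{s\})/m=o(\sqrt m)$. Hence $|\kappa|\le Cs\sN$ and $|\widetilde\jmath|\le Cs^4\sN$ on $[t_1,t_2]$.

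The first of these bounds gives $E=2\omega^2+o(\omega^2)$. The second gives $|\widetilde\jmath|([t_1,t_2])=o(1/\omega)$. By \eqref{dT}, \eqref{cT} and \eqref{tan}, it follows that $\arccot(v/2\omega)=\omega t+o(1)$ on $[t_1,t_2]$. This implies
\[
\omega t_2\le\pi+o(1),\qquad v\le C\omega,\qquad\omega^2/m=\tfrac12\sin^2\omega t+o(1).
\]
So the only condition that can fail is $\lambda>\frac12$. Therefore $t_2=\tau$, $\omega\tau\to\pi$ and $\lambda(\tau)\to\frac12$. On $[t_1,\tau]$ we have $\eps s^2\asymp1$, so \eqref{cauchy} extends by the triangle inequality. Then \eqref{Eexact} and \eqref{Ebound} extend as well.

At time $\tau$ we have $m\to V(\frac12)$ and $\|\sigma_\tau\|\to0$. By \eqref{sigma}, $\mu_\tau$ converges weakly, together with its mean, to a non-trivial mixture $\mu_*$ of $\delta_0$ and the exponential law of parameter $\frac12$. The convergence thus holds in Wasserstein distance, and $\e^\tau F_\infty(p)=F_\infty(\mu_\tau)\to F_\infty(\mu_*)\in(0,\infty)$.
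\end{proof}

Integrating \eqref{dT} over $(T,\tau]$ and using \eqref{cT}, we arrive at
\begin{equation}\label{master}
\log F_\infty(p)=-K\eps^{-1/2}+I-\widetilde\jmath((T,\tau])+c_3+o(1),\qquad I=\int_T^\tau\frac{E-2\omega^2}{2\omega^2+V}\,\dd t,
\end{equation}
for some real constant $c_3$.

\subsection{Finite fourth moment}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Here $R$ is bounded, so $\sN$ has a finite fourth moment by \eqref{Nbound}. Fix $t'>T$. The contributions of $(T,t']$ to $I$ and to $\widetilde\jmath((T,\tau])$ converge as $\eps\to0$, by continuity in $\eps$. By \eqref{Ebound}, Lemma \ref{real} and Fubini's theorem, the contributions of $(t',\tau]$ are bounded in absolute value by
\[
C\int_{s>t'}s^4\,\sN(\dd s)+C\omega+C\int s^4\min\Bigl(\omega s,\frac1{\omega s}\Bigr)\sN(\dd s).
\]
This tends to $0$ when $\eps\to0$ and then $t'\to\infty$. So $I$ and $\widetilde\jmath((T,\tau])$ have finite limits, and \eqref{master} concludes the proof.
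\end{proof}

\subsection{Infinite fourth moment}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Now $R(L)\to\infty$ and $R(L)=o(L)$. Write $R_\omega=R(1/\omega)$, and set
\[
\Lambda(\nu)=\omega^{-4}\int\Xi(\omega x)\,\nu(\dd x),\qquad S(s)=\frac{\sin\omega s}\omega,\qquad j_*=\e^{-2Q^0(\infty)}J^0 .
\]
Then $\Lambda(f_0^0)\asymp R_\omega$, which gives the last sentence of (ii). For any positive measure $\nu$ on $(T,\infty)$,
\begin{equation}\label{fub}
\int_0^{2\pi/\omega}t^2\cE_\nu(t)\,\dd t+\int_{s\le2\pi/\omega}s^4\,\nu(\dd s)\le C\br{\nu}{w_{1/\omega}} .
\end{equation}

\emph{Step 1: replacing the forcing by $j_*$.} Call $(\eps,s)$ admissible if $|\eps|\le r(s)$, or if $\eps>0$ is small and $s\le\tau$. In both cases $|\eps|\le Cs^{-2}$. As $s\to\infty$, uniformly over admissible pairs,
\[
\frac1m=\frac{S^2}2+o(s^2),\quad\frac1{2\omega^2+V}=\frac{S^2}2+o(s^2),\quad\frac vm=SS'+o(s),\quad\lambda\e^Q\to\e^{Q^0(\infty)} .
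\]
The first three estimates come from Lemmas \ref{complex} and \ref{real}. For the last one, \eqref{energy} shows that the variation of $\log(\lambda\e^Q)$ after a fixed time $t'$ is at most $C\int_{s>t'}s^2\sN(\dd s)$, and its value at $t'$ is continuous in $\eps$. Moreover, \eqref{dom} and Cauchy's estimate for $\Gamma_{t'}^\eps$ give, at admissible times after $t'$,
\[
|J^\eps-J^0|\le2(\sN-\sN_{t'})+2|\eps|r(t')^{-1}\sN .
\]
So for any $t'\geq T$ and $\delta>0$ there is $t''$ such that, at all admissible times,
\begin{equation}\label{approx}
|\kappa^\eps-SS'j_*|\le s\,\sN',\qquad|\widetilde\jmath-\tfrac14S^4j_*|\le s^4\,\sN',
\end{equation}
where $\sN'=C(\ind{s\le t''}\sN+\delta\sN+\sN-\sN_{t'})$ and the second bound is for $\eps>0$. By \eqref{Ntail} and \eqref{Nbound}, $\limsup_{L\to\infty}\br{\sN'}{w_L}/R(L)$ is arbitrarily small if $t'$ is large and $\delta$ is small.

\emph{Step 2: the function $\Xi$.} The product $SS'=s-\frac23\omega^2s^3+\cdots$ is entire in $\eps$. By \eqref{approx}, the argument for \eqref{cauchy} applies to $\kappa^\eps-SS'j_*$, with $\sN'$ in place of $\sN$. Thus \eqref{Eexact} becomes
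\[
E(t)-2\omega^2=\int\Bigl(s-\tfrac23\omega^2s^3-\ind{s\le t}S(s)S'(s)\Bigr)j_*(\dd s)+O\bigl(\eps^2+\cE_{\sN'}(t)\bigr).
\]
The integral is $O(\cE_\sN(t))$ for $t\le2\pi/\omega$. We insert this expression in $I$, replace $(2\omega^2+V)^{-1}$ by $S(t)^2/2$, and replace $[T,\tau]$ by $[0,\pi/\omega]$. We treat $\widetilde\jmath((T,\tau])$ in the same way, using \eqref{approx}. By \eqref{fub}, Step 1 and $\omega\tau\to\pi$, the total error is $o(R_\omega)$. With $\theta=\omega s$, Fubini's theorem gives
\[
\widetilde\jmath((T,\tau])-I=\frac1{4\omega^4}\int\Bigl[\tfrac{2\pi}3\theta^3-\pi\theta+\ind{\theta<\pi}\Bigl(\sin^4\theta+\sin2\theta\int_\theta^\pi\sin^2y\,\dd y\Bigr)\Bigr]j_*(\dd s)+o(R_\omega).
\]
The expression in square brackets is $\Xi(\theta)$. By \eqref{master},
\begin{equation}\label{second}
\log F_\infty(p)=-K\eps^{-1/2}-\tfrac14\Lambda(j_*)+o(R_\omega).
\end{equation}

\emph{Step 3: computing $\Lambda(j_*)$.} In this step all quantities are those of the critical model. The second derivative of $\omega^{-4}\Xi(\omega x)$ is between $0$ and $Cx^2$. So for measures with finite third moments and for fixed $t$, as $\omega\to0$,
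\[
\Lambda(\nu\nu')=\hat\nu(0)\Lambda(\nu')+\widehat{\nu'}(0)\Lambda(\nu)+O(1),\quad\Lambda(\cI\nu)=\Lambda(\nu)+O(1),\quad\Lambda(\sL_t\nu)=\Lambda(\nu)+O(1).
\]
By \eqref{mild}, $\Lambda(f_t)=\Lambda(f_0)+\int_0^t2a\,\Lambda(f_s)\,\dd s+O(1)$, locally uniformly in $t$. Hence $\Lambda(f_t)=\Pi(t)^{-2}\Lambda(f_0)+O(1)$. Up to $O(1)$, $\Lambda$ takes the same value on $f_t$, $h_t$, $k_t$ and $\bar D_t$. The total integrals of $\bar D_t$ and $q+\sigma_t$ are $a-m$ and $ma/(a-m)$. Thus \eqref{barD} gives, for fixed $t\ge T$,
\[
\Lambda(\Gamma_t)=\e^{2Q(t)}\Lambda(\sigma_t)+O(1)=-\frac{\e^{2Q(t)}m(t)^2}{(a(t)-m(t))^2\,\Pi(t)^2}\,\Lambda(f_0)+O(1).
\]
By Proposition \ref{attract}, the fraction tends to $\e^{2Q(\infty)}\alpha^{-2}$ as $t\to\infty$. By \eqref{dom} and \eqref{Ntail}, $|\Lambda(J-\Gamma_t)|\le C\br{\sN}{x^3\ind{x>t}}R_\omega$. Letting $\omega\to0$ and then $t\to\infty$, we get $\Lambda(j_*)\sim-\alpha^{-2}\Lambda(f_0)$. With \eqref{second}, this proves (ii) with $c_\vartheta=(1-p_c)/(4\alpha^2)$.
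\end{proof}

\section{Results without a third moment}\label{s:general}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $p<p_c$. Fix $M>\sup_tM_1^0(t)$ so large that $M_1=M$ implies $\eta\ge1$. Let $\tau'$ be the first time at which $M_1\ge M$. It is finite because $F_\infty(p)>0$, and it tends to infinity as $\eps\to0$, by (L). We have $F_\infty(p)\le M\e^{-\tau'}$, so it is enough to show that $\eps\,\tau'^2\to\infty$.

On $[0,\tau']$ we have $\beta\ge\beta^0\ge0$. Consider the positive measure $\nu_t=\Pi\Pi^0(k_t-k_t^0)$, with mass $n_0$ and first moment $n_1$. By \eqref{odes}, $n_0'=-\Pi\Pi^0(q-q^0)\le0$ and $n_1'=(\beta+\beta^0)n_0\ge0$. For $\zeta\in(0,1]$, \eqref{riccati} gives
\[
\bigl(n_0-\hat\nu(\zeta)\bigr)'=\bigl(\br{f+f^0}{1-\e^{-\zeta x}}-\zeta\bigr)\hat\nu(\zeta)\le\zeta n_1'-c\zeta^2\hat\nu(\zeta).
\]
Here we used $\br{f^0}{\e^{-\zeta x}-1+\zeta x}\ge c\zeta^2$, which follows from Jensen's inequality since $M_1^0\ge\frac12$ and $M_0^0\le C$. As $0\le n_0-\hat\nu(\zeta)\le\zeta n_1$, integration yields $\int_0^t\hat\nu_s(\zeta)\,\dd s\le Cn_1(t)/\zeta$. Therefore
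\[
t\,n_0(t)\le\int_0^tn_0\le(C/\zeta+\zeta t)\,n_1(t).
\]
The choice $\zeta=t^{-1/2}$ gives $\Delta_0\le Ct^{-1/2}\Delta_1$ on $[1,\tau']$.

By Lemma \ref{pc}, $2\beta^0+\Delta_0\le2a$. So \eqref{Delta} gives $(\log(\Delta_1\Pi^2))'\le Ct^{-1/2}a$. By \eqref{lower}, $\int_0^ta\le\log t+C$ on $[1,\tau']$, hence $\int_1^{\tau'}t^{-1/2}a\,\dd t\le C$. Since $\Delta_1(1)\le C\eps$ by (L), we conclude that $\Delta_1\Pi^2\le C\eps$ at time $\tau'$. At that time $\Delta_1\ge1$, so \eqref{lower} gives $W_0^0(1/\tau')\le C\eps$. As $\mm_3=\infty$, we have $\tau'^2W_0^0(1/\tau')\to\infty$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(i)]
By \eqref{hmpbound}, $M_1$ is bounded by some $M$. We first show that $Q(\infty)<\infty$. By Lemma \ref{pc} we may assume that $\beta\ge0$ at all times. Then \eqref{W} gives
\[
\log(2M)-\log W_0(\xi)\ge\int_0^t\Bigl(2\Re\hat h_s(i\xi)+\frac{\beta}{M}\bigl(a-\Re\hat h_s(i\xi)\bigr)\Bigr)\dd s .
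\]
We integrate this inequality against the standard Cauchy law in $\xi$. The left-hand side is integrable, since $W_0(\xi)\ge c(\xi^2\wedge1)$. The average of $\Re\hat h_s(i\xi)$ is $\br{f_s}{\e^{-x}}-q(s)=0$. Hence $\int_0^\infty a\beta<\infty$, and $\beta'=2a\beta-q$ shows that $Q(\infty)<\infty$. Finally, $q(t)\le\e\int_{t-1}^tq\to0$.
\end{proof}

Theorem \ref{main} does not cover the boundary case $p_c=1$, and part (iii) does not give the exact rate. For $p_c=1$, the equivalents in \cite[Theorem 1.10(ii)--(iii)]{HMP} suggest the following problem.

\begin{question}
For which laws $\vartheta$ with $\mm_1=\infty$ is $F_\infty(p)$ equivalent to $C(1-p)^{2/3}\exp(-K/\sqrt{1-p})$, as it is for the standard exponential law?
\end{question}

\end{document}
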